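\documentclass[11pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[breaklinks]{hyperref}

\newcommand{\LA}{\mathop{}\!\mathrm{La^*}}
\newcommand{\RLA}{\mathop{}\!\mathrm{La_R^*}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\bC}{{\mathbf C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the rainbow Tur\'an theorem for tree posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A coloring of a set family is proper if its color classes are antichains. Patk\'os showed that for a tree poset $T$, the largest family $\cF\subseteq 2^{[n]}$ having a proper coloring without a rainbow induced copy of $T$ has size $(|T|-1+o(1))\binom{n}{\lfloor n/2\rfloor}$. His proof constructs a universal tree poset that rainbow forces $T$ and then applies the theorem of Boehnlein and Jiang on induced tree posets.

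We give a short proof that needs neither ingredient: we label the colors at random, delete sets of low degree, and embed $T$ greedily. The same argument also proves the theorem of Boehnlein and Jiang.
\end{abstract}

\maketitle

\section{Introduction}

Forbidden subposet problems ask how large a family of finite sets can be if it avoids a given pattern of inclusions. This note is about their rainbow version. Let $[n]=\{1,2,\dots,n\}$ and let $2^{[n]}$ be its power set. Sets $F_p$, $p\in P$, form a \textit{copy} of a finite poset $P$ if $F_p\subseteq F_q$ holds exactly when $p\leqslant q$. Thus all our copies are induced. We write $\LA(n,P)$ for the largest size of a family $\cF\subseteq 2^{[n]}$ with no copy of $P$. The study of such quantities was begun by Katona and Tarj\'an \cite{KT}, following theorems of Sperner \cite{S} and Erd\H os \cite{E} on chains.

We call $T$ a \textit{tree poset} if its Hasse diagram, viewed as an undirected graph, is a tree. Its \textit{height} $h(T)$ is the largest number of elements in a chain of $T$. Bukh \cite{B} solved the non-induced problem asymptotically for tree posets, and the induced problem has the same answer.

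\begin{thm}[Boehnlein, Jiang \cite{BJ}]\label{bj}
If $T$ is a tree poset, then $\LA(n,T)=(h(T)-1+o(1))\binom{n}{\lfloor n/2\rfloor}$.
\end{thm}

A coloring $c$ of $\cF$, with any number of colors, is \textit{proper} if $c(F)\neq c(G)$ whenever $F\subsetneq G$. A copy of $P$ is \textit{rainbow} if no two of its sets share a color. Patk\'os \cite{P} introduced $\RLA(n,P)$, the largest size of a family $\cF\subseteq 2^{[n]}$ that has a proper coloring with no rainbow copy of $P$, and proved the following.

\begin{thm}[Patk\'os {\cite[Theorem 1.6]{P}}]\label{tree}
If $T$ is a tree poset, then
\[
\RLA(n,T)=(|T|-1+o(1))\binom{n}{\lfloor n/2\rfloor}.
\]
\end{thm}

The proof in \cite{P} has two parts. First, a universal tree poset of height $|T|$ is built, and two nested inductions show that each of its proper colorings contains a rainbow copy of $T$. Then this poset is found in $\cF$ by Theorem \ref{bj}, whose proof in \cite{BJ} is itself long.

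We prove Theorem \ref{tree} directly. The only outside result we use is the standard tail bound for the binomial distribution. With no extra work, the argument gives the following statement, which contains the upper bounds of both theorems above.

\begin{thm}\label{main}
Let $T$ be a tree poset and let $r:T\to[k]$ satisfy $r(s)<r(t)$ whenever $s<t$. There is a constant $K=K(T,k)$ such that the following holds for all large $n$. If $c$ is a proper coloring of $\cF\subseteq 2^{[n]}$ and
\[
|\cF|\ge \left(k-1+K\sqrt{\frac{\ln n}{n}}\right)\binom{n}{\lfloor n/2\rfloor},
\]
then $\cF$ contains a copy $\{F_t:t\in T\}$ of $T$ with $c(F_s)\neq c(F_t)$ whenever $r(s)\neq r(t)$.
\end{thm}

We work with the marked chains of Bukh \cite{B}, as do \cite{BGW,BJ,JLSY}. Lemma \ref{avoid} below is essentially the estimate on forbidden neighborhoods from \cite[Section 3]{BJ}. Embedding $T$ one element at a time, at positions prescribed by a map $r$, follows Jiang, Longbrake, Spiro, and Yepremyan \cite{JLSY}.

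The simplification comes from two steps, both in Lemma \ref{core}. First, we give every color a random label from $[k]$ and keep only the marked chains whose labels read $1,2,\dots,k$. After this the colors need no further attention. The device is familiar from the work of Erd\H os and Kleitman \cite{EK} on $k$-partite subhypergraphs and from color-coding \cite{AYZ}. Second, we mark only \textit{pairwise disjoint} $k$-tuples on each maximal chain. The folklore argument for finding a subgraph of large minimum degree then applies, and it replaces the nested families of marked chains in \cite{BJ,JLSY}.

Section 2 contains the two lemmas, and Section 3 derives the three theorems from them. We close with a few remarks in Section 4.

\medskip

\textbf{Notation and terminology.} Sets $G,H$ are \textit{comparable} if $G\subseteq H$ or $H\subseteq G$. Let $\bC_n$ be the set of the $n!$ maximal chains of $2^{[n]}$, and let $\bC_F$ consist of those passing through $F$, so that $|\bC_F|=n!/\binom{n}{|F|}$. The \textit{Lubell-mass} $\lambda_n(\cF)=\sum_{F\in\cF}1/\binom{n}{|F|}$ is at least $|\cF|/\binom{n}{\lfloor n/2\rfloor}$, and double counting gives
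\begin{equation}\label{lubell}
\sum_{\cC\in\bC_n}|\cC\cap\cF|=\sum_{F\in\cF}|\bC_F|=\lambda_n(\cF)\,n!.
\end{equation}

\section{Results on marked chains}

Fix $k\ge 1$. A \textit{marked chain} of $\cF$ is a tuple $(\cC,F_1,\dots,F_k)$, where $\cC\in\bC_n$ and $F_1\subsetneq\dots\subsetneq F_k$ belong to $\cC\cap\cF$. We call $\cC$ its \textit{host} and $F_i$ its $i$th \textit{marker}. For a collection $\cM$ of marked chains, let $\bC_F(\cM)\subseteq\bC_F$ be the set of hosts of those members of $\cM$ that have $F$ as a marker.

\begin{lem}\label{core}
Let $\cF\subseteq 2^{[n]}$ be properly colored, and let $\delta>0$ satisfy $(1-\delta k^{k+1})\lambda_n(\cF)>k-1$. Then there are a labeling $\ell:\cF\to[k]$, constant on each color class, and a non-empty collection $\cM$ of marked chains of $\cF$ such that
\begin{enumerate}[(i)]
\item the $i$th marker of each member of $\cM$ has label $i$, for all $i\in[k]$;
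\item $|\bC_F(\cM)|>\delta|\bC_F|$ whenever $F$ is a marker of some member of $\cM$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\lambda=\lambda_n(\cF)$. For each $\cC\in\bC_n$, choose $\lfloor|\cC\cap\cF|/k\rfloor$ pairwise disjoint $k$-element subfamilies of $\cC\cap\cF$, and regard each as a marked chain with host $\cC$. By \eqref{lubell}, the number of marked chains chosen is at least
\[
\sum_{\cC\in\bC_n}\frac{|\cC\cap\cF|-k+1}{k}=\frac{\lambda-k+1}{k}\,n!.
\]

Give each color an independent, uniformly random label from $[k]$, and let each set inherit the label of its color. The $k$ markers of a marked chain have distinct colors, so they satisfy (i) with probability $k^{-k}$. Hence we can fix a labeling $\ell$ for which the collection $\cM$ of chosen marked chains satisfying (i) has size
\[
|\cM|\ge \frac{\lambda-k+1}{k^{k+1}}\,n!>\delta\lambda\, n!.
\]

As long as some $F$ violates (ii), delete from $\cM$ all members having $F$ as a marker. By disjointness, each host carries at most one such member, so this step deletes $|\bC_F(\cM)|\le\delta|\bC_F|$ members. No set $F$ is treated twice, so by \eqref{lubell} at most $\delta\lambda\, n!$ members are deleted in all. The remaining collection is non-empty and satisfies (i) and (ii).
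\end{proof}

The second lemma will keep the copy of $T$ induced. Put $w=\sqrt{n\ln n}$, assume that $n$ is large enough for $w\le n/6$, and let
\[
\cB=\left\{F\subseteq[n]:\ n/2-w\le |F|\le n/2+w\right\}.
\]

\begin{lem}\label{avoid}
Let $F,G\in\cB$.
\begin{enumerate}[(i)]
\item If $F\not\subseteq G$, then at most $\frac{12w}{n}|\bC_F|$ chains of $\bC_F$ contain a set $H\in\cB$ with $H\subsetneq F$ that is comparable to $G$.
\item If $F\not\supseteq G$, then the same holds with $H\supsetneq F$ in place of $H\subsetneq F$.
\end{enumerate}
\end{lem}

\begin{proof}
Taking complements turns (ii) into (i), so we prove (i). Going down from $F$, a uniformly random chain of $\bC_F$ removes the elements of $F$ in a uniformly random order. Every $H\in\cB$ below $F$ on this chain is reached within $2w$ steps.

Fix $x\in F\setminus G$. If some such $H$ satisfies $H\subseteq G$, then $x$ is removed within $2w$ steps. This has probability at most $2w/|F|$. If some such $H$ satisfies $G\subseteq H$, then $G\subseteq F$, so $|F\setminus G|\le 2w$, and the first element removed lies in $F\setminus G$. This too has probability at most $2w/|F|$. Since $|F|\ge n/3$, the two probabilities add up to at most $12w/n$.
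\end{proof}

\section{Results on $\RLA(n,T)$}

\begin{proof}[Proof of Theorem \ref{main}]
By Hoeffding's inequality \cite{H}, the number of subsets of $[n]$ outside $\cB$ is at most $2e^{-2w^2/n}2^n=2^{n+1}/n^2\le\frac{4}{n}\binom{n}{\lfloor n/2\rfloor}$. Put $\delta=12|T|w/n=12|T|\sqrt{(\ln n)/n}$. If $K$ is a large enough constant and $n$ is large, then $\delta k^{k+1}<1$ and
\[
\lambda_n(\cF\cap\cB)\ge k-1+K\sqrt{\frac{\ln n}{n}}-\frac4n>\frac{k-1}{1-\delta k^{k+1}}.
\]
Let $\ell$ and $\cM$ be given by Lemma \ref{core} applied to $\cF\cap\cB$.

We embed $T$ one element at a time. The set $S$ of embedded elements will always span a subtree of the Hasse diagram, and their images will have two properties:
\begin{enumerate}[(a)]
\item for each $s\in S$, the set $F_s$ is a marker of some member of $\cM$, and $\ell(F_s)=r(s)$;
\item for all $s,s'\in S$, we have $F_s\subseteq F_{s'}$ if and only if $s\leqslant s'$ in $T$.
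\end{enumerate}
Once $S=T$, we are done: (b) gives a copy of $T$, and sets with different labels have different colors. To start, map any $s\in T$ to the $r(s)$th marker of any member of $\cM$.

If $S\neq T$, pick $t\notin S$ adjacent in the Hasse diagram to some $p\in S$. We assume $t<p$; the case $t>p$ is symmetric and uses part (ii) of Lemma \ref{avoid} instead of part (i). Let $S'=\{s\in S:p\not\leqslant s\}$. Clearly $t$ is below all elements of $S\setminus S'$. It is incomparable to all elements of $S'$. Indeed, if $t$ is comparable to $s\in S$, then the unique path from $t$ to $s$ in the Hasse diagram is monotone. This path begins with the upward edge $tp$, so $p\leqslant s$.

By (b), we have $F_p\not\subseteq F_s$ for all $s\in S'$. So by Lemma \ref{avoid}, at most $|T|\frac{12w}{n}|\bC_{F_p}|=\delta|\bC_{F_p}|$ chains of $\bC_{F_p}$ contain a set $H\in\cB$ with $H\subsetneq F_p$ that is comparable to some $F_s$, $s\in S'$. By (a) and Lemma \ref{core}(ii), there is a member of $\cM$ that has $F_p$ as a marker and whose host is none of these chains. By Lemma \ref{core}(i), $F_p$ is its $r(p)$th marker. Let $F_t$ be its $r(t)$th marker, so that (a) holds for $t$.

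As $r(t)<r(p)$, we have $F_t\subsetneq F_p\subseteq F_s$ for all $s\in S\setminus S'$. By the choice of the host, $F_t$ is incomparable to $F_s$ for all $s\in S'$. Thus (b) holds for $S\cup\{t\}$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
Let $k=|T|$. The $k-1$ middle layers of $2^{[n]}$ have $(k-1-o(1))\binom{n}{\lfloor n/2\rfloor}$ sets in total. Coloring these sets by size is proper and uses only $k-1$ colors, so no copy of $T$ is rainbow. This gives the lower bound.

For the upper bound, apply Theorem \ref{main} with a linear extension $r:T\to[k]$. Since $r$ is injective, the copy obtained is rainbow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bj}]
Let $k=h(T)$. The $k-1$ middle layers contain no chain of $k$ sets, and hence no copy of $T$. For the upper bound, color the sets by size and apply Theorem \ref{main}, with $r(t)$ being the largest number of elements in a chain of $T$ whose top element is $t$.
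\end{proof}

\section{Concluding remarks}

The proof shows that the $o(1)$ term in Theorem \ref{tree} is $O(\sqrt{(\ln n)/n})$, the same order as Boehnlein and Jiang obtained in Theorem \ref{bj}. Since we work in $2^{[n]}$ throughout, we neither use nor reprove the auxiliary result of \cite{P} that a single tree poset of height $k$ rainbow forces all tree posets on $k$ elements.

\medskip

Disjointness is what makes the deletion in Lemma \ref{core} cheap. If all $k$-tuples of $\cC\cap\cF$ were marked, as in \cite{B,BJ}, then deleting one set could cost up to $\binom{|\cC\cap\cF|-1}{k-1}$ marked chains on the single host $\cC$, and this number need not be bounded in terms of $k$. With disjoint tuples the cost is at most one per host. Meanwhile a family of Lubell-mass $k-1+\varepsilon$ still yields $\varepsilon n!/k$ marked chains, which is the bound that \cite[Lemma 4]{B} gives for all $k$-tuples.

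\end{document}
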